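\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Equality in the top-heavy theorem for Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bj\"orner and Ekedahl proved that the rank sizes $f_0,\ldots,f_\ell$ of a Bruhat interval $[e,w]$ satisfy $f_i\le f_j$ whenever $i<j\le \ell-i$. They also located the first $k$ with $f_k<f_{\ell-k}$: it is the least positive exponent $h(w)$ in the Kazhdan--Lusztig polynomial $P_{e,w}$.

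We determine every case of equality in these inequalities for the symmetric group: $f_i=f_j$ if and only if $j=\ell-i$ and $i<h(w)$. Thus once the symmetry of the Betti numbers of a Schubert variety fails, it fails in every degree up to the middle, and a single pair of Betti numbers decides smoothness. The main tool is a refinement of the top-heavy theorem along parabolic decompositions, valid in all Weyl groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If a complex projective variety is stratified by affine spaces, then its Betti numbers count the strata of each dimension. For a smooth variety, the hard Lefschetz theorem makes these counts symmetric and unimodal, a fact that Stanley \cite{Stanley} brought into combinatorics. For a singular variety, the symmetry is replaced by a system of inequalities.

The basic examples are the Schubert varieties $X_w\subseteq G/B$, where $G$ is a complex semisimple or Kac--Moody group with Weyl group $W$, and $w\in W$. The cells of $X_w$ are indexed by the Bruhat interval $[e,w]$. Write $\ell(w)$ for the length of $w$, and put
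\[
f_k^w=|\{u\le w : \ell(u)=k\}|,\qquad L_w(q)=\sum_k f_k^wq^k .
\]

\begin{theorem}[Bj\"orner and Ekedahl \cite{BE}]\label{thm:BE}
If $0\le i<j\le \ell(w)-i$, then $f_i^w\le f_j^w$.
\end{theorem}

Our subject is the question of when equality holds. For the symmetric group $\S_n$, the case in which all complementary ranks agree is classical.

\begin{theorem}[Carrell--Peterson \cite{Carrell}; Lakshmibai and Sandhya \cite{LS}]\label{thm:smooth}
For $w\in\S_n$, the variety $X_w$ is smooth if and only if $f_k^w=f^w_{\ell(w)-k}$ for all $k$, and if and only if $w$ avoids the patterns $3412$ and $4231$.
\end{theorem}

We call $w$ \emph{smooth} or \emph{singular} accordingly. For singular $w$, the first failure of symmetry is also known. Let $h(w)$ be the least positive exponent of $q$ in the Kazhdan--Lusztig polynomial $P_{e,w}(q)$, with $h(w)=\infty$ if $P_{e,w}=1$. The \emph{content} of an occurrence of $3412$ at positions $a<b<c<d$ is
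\[
1+|\{i : b<i<c,\ w(d)<w(i)<w(a)\}|.
\]

\begin{theorem}[Bj\"orner and Ekedahl \cite{BE}; Gaetz and Gao \cite{GG24}]\label{thm:h}
Let $w\in\S_n$ be singular. Then $h(w)$ is the least $k$ with $f^w_k<f^w_{\ell(w)-k}$. It equals $1$ if $w$ contains $4231$, and otherwise it equals the least content of an occurrence of $3412$ in $w$.
\end{theorem}

These results do not address the pairs of ranks lying between $h(w)$ and the middle, of which there may be on the order of $n^2$. Our main theorem settles all of the inequalities in Theorem~\ref{thm:BE}.

\begin{theorem}\label{thm:main}
Let $w\in\S_n$ and $0\le i<j\le\ell(w)-i$. Then $f_i^w=f_j^w$ if and only if $j=\ell(w)-i$ and $i<h(w)$.
\end{theorem}

So equality can be decided by inspecting patterns of size four, without computing any rank size. We also obtain a strengthening of Theorem~\ref{thm:smooth} in which one equality implies all of the others.

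\begin{cor}\label{cor:one-pair}
Let $n\ge4$, let $w\in\S_n$ have length $\ell\ge1$, and put $m=\lfloor(\ell-1)/2\rfloor$. The following are equivalent:
\begin{enumerate}[label=\textup{E.\arabic*}]
\item\label{E1} $X_w$ is smooth;
\item\label{E2} $f^w_m=f^w_{\ell-m}$;
\item\label{E3} $f^w_k=f^w_{\ell-k}$ for the single value $k=\min(n-3,m)$.
\end{enumerate}
\end{cor}

Gaetz and Gao \cite{GG20} showed that two pairs of ranks decide whether $[e,w]$ is self-dual. They contrasted this with rank-symmetry, where the test conjectured by Billey and Postnikov \cite{BP}, and later proved in \cite{GG24}, compares the first $n-3$ pairs. By Corollary~\ref{cor:one-pair}, one pair is enough.

The geometric input holds in every type. For a set $J$ of simple reflections, let $w=w^Jw_J$ be the parabolic decomposition of $w$. Write $[m]=1+q+\cdots+q^{m-1}$.

\begin{theorem}\label{thm:parabolic}
Let $W$ be any Weyl group as above, let $w\in W$, and let $J$ be any set of simple reflections. The coefficients $c_k$ of
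\[
L_w(q)-[\ell(w^J)+1]\,L_{w_J}(q)
\]
satisfy $0\le c_i\le c_j$ whenever $0\le i\le j\le\ell(w)-i$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:parabolic} and equation \eqref{eq:a} below give
\[
f^w_{\ell(w)-k}-f^w_k\ \ge\ f^{w_J}_{\ell(w_J)-k}-f^{w_J}_k\qquad(k<\ell(w_J)/2).
\]
This extends to all degrees the inequality $h(w)\le h(w_J)$, which is a consequence of work of Billey and Braden \cite{BiBr}.
\end{remark}

The closest earlier work, after \cite{BE,GG24}, is that of Burrull, Li, Zeng and Zhang \cite{BLZZ}. They give sharp upper bounds for $f^w_{\ell(w)-k}-f^w_k$ when $P_{e,w}(1)=2$, and they prove positivity of these differences for some explicit families. We use the embedding of cohomology in intersection cohomology from \cite{BE}, and the idea from \cite{GG24} of deleting entries until a singular pattern reaches the boundary of the permutation diagram. Our new step is to show that the inclusion $H^*(X_w)\subseteq IH^*(X_w)$ splits off explicit pieces under the relative hard Lefschetz decomposition.

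Section~\ref{sec:background} collects background and two lemmas on polynomials. Section~\ref{sec:proof} proves Theorem~\ref{thm:parabolic}, sharpens it in type $A$, and then proves Theorem~\ref{thm:main}. Section~\ref{sec:other} shows that Theorem~\ref{thm:main} does not extend to all Weyl groups. We leave its analogue in the other irreducible finite types open.

\section{Background and definitions}\label{sec:background}

We refer to \cite{BB} for Coxeter groups and to \cite{Kumar} for Schubert varieties. When $w$ is fixed we write $\ell=\ell(w)$. We put $[m]!=[1][2]\cdots[m]$.

\subsection{Permutations}

For $w\in\S_n$, let $r_w(a,s)=|\{i\le a: w(i)>s\}|$. Call the pair $(a,s)$ \emph{essential} for $w$ if
\[
w(a)\le s<w(a+1)\quad\text{and}\quad w^{-1}(s)\le a<w^{-1}(s+1).
\]

\begin{prop}[Fulton \cite{Fulton}; see also \cite{GR}]\label{prop:essential}
We have $y\le w$ if and only if $r_y(a,s)\le r_w(a,s)$ for all $(a,s)$. It suffices to check the pairs that are essential for $w$.
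\end{prop}

The \emph{extreme entries} of $w$ are $w(1)$, $w(n)$, $1$ and $n$; some of these may coincide. For an entry $x$, let $d(x)$ be the number of inversions involving $x$. Let $w\setminus x\in\S_{n-1}$ be the pattern formed by the other entries. The maps $w\mapsto w^{-1}$ and $w\mapsto w_0ww_0$ preserve $L_w$, occurrences of $4231$ and $3412$, and contents. The group they generate permutes the four kinds of extreme entry transitively. ``By symmetry'' will always refer to this group.

\subsection{Top-heavy polynomials}

For a polynomial $F=\sum F_kq^k$ and an integer $D$, put
\[
g_k(F)=F_k-F_{k-1},\qquad a^D_k(F)=F_{D-k}-F_k\qquad(k\in\mathbb Z).
\]
We abbreviate $g_k(w)=g_k(L_w)$ and $a_k(w)=a_k^{\ell(w)}(L_w)$.

\begin{defin}
The polynomial $F$ is \emph{$D$-top-heavy} if $F_i\le F_j$ for all integers $i\le j\le D-i$. Equivalently, $g_k(F)\ge0$ for $k\le D/2$ and $a_k^D(F)\ge0$ for $k<D/2$.
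\end{defin}

Sums of $D$-top-heavy polynomials are $D$-top-heavy.

\begin{lemma}\label{lem:multiply}
Let $F$ be $D$-top-heavy, let $d\ge0$, and suppose that $F'-[d+1]F$ is $(D+d)$-top-heavy.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The polynomials $[d+1]F$ and $F'$ are $(D+d)$-top-heavy.
\item If $d\le D+1$ and $g_k(F)>0$ for $0\le k\le D/2$, then $g_k(F')>0$ for $0\le k\le(D+d)/2$.
\item If $d\le D-2h$ and $a^D_k(F)>0$ for $h\le k<D/2$, then $a^{D+d}_k(F')>0$ for $h\le k<(D+d)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\le(D+d)/2$, put $k'=\min(k,D-k)$. Then $k-d-1<k'\le D/2$, so
\[
g_k([d+1]F)=F_k-F_{k-d-1}\ge g_{k'}(F).
\]
For $k<(D+d)/2$, put $k''=\min(k,D-1-k)$. Then $k-d\le k''<D/2$. Since $a^D_{D-j}=-a^D_j$, we have
\begin{equation}\label{eq:a}
a_k^{D+d}([d+1]F)=\sum_{j=k-d}^{k}a^D_j(F)=\sum_{j=k-d}^{k''}a^D_j(F)\ge a^D_{k''}(F).
\end{equation}
This proves (a). In (b) the hypotheses give $k'\ge0$, and in (c) they give $k''\ge h$.
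\end{proof}

\begin{lemma}\label{lem:box}
Let $h,\delta\ge1$, and let $\Pi$ be a product of polynomials $[m]$ with $\deg\Pi=\ell-2h-\delta$. Suppose that $[\delta]$ and each of these factors has degree at most $(\ell-2h)/2$. Then $a_k^\ell(q^{h+\delta}\Pi)>0$ for $h\le k<\ell/2$.
\end{lemma}

\begin{proof}
Write $[\delta]\Pi=\prod_i[d_i+1]$. This has degree $D=\ell-2h-1$, and $2d_i\le D+1$ for each $i$. Since $\Pi$ is palindromic, $a_k^\ell(q^{h+\delta}\Pi)$ is the coefficient of $q^k$ in $q^h(1-q^\delta)\Pi$, which is $g_{k-h}([\delta]\Pi)$. For $0\le j\le D/2$, the number $g_j([\delta]\Pi)$ is the multiplicity of the $\mathfrak{sl}_2$-module $\mathrm{Sym}^{D-2j}$ in $\bigotimes_i\mathrm{Sym}^{d_i}$. By the Clebsch--Gordan rule it is positive when $d_i\le(D-d_i)+(D-2j)$ for every $i$. This holds because $d_i\le\lceil D/2\rceil\le D-j$.
\end{proof}

\subsection{Intersection cohomology}

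Fix $X=X_w$. We use rational coefficients, and we normalize the intersection complex $IC$ to be $\Q$ in degree $0$ on the smooth locus. Its cohomology sheaves are constant along cells and vanish in odd degrees \cite{KL,Kumar}. Put $H=H^*(X)$ and $M=IH^*(X)$, and halve all degrees, so that $H$ has Hilbert series $L_w$. The first assertion below, in the case $Z=X$, is the starting point of \cite{BE}. It lets us regard $H$ as a subspace of $M$.

\begin{lemma}\label{lem:pure}
Let $Z\subseteq X$ be a closed union of cells. Then $H^*(Z)\to H^*(Z,IC|_Z)$ is injective. If $\omega\in H$ and $\omega^jH$ is the kernel of $H\to H^*(Z)$, then
\[
H\cap\omega^jM=\omega^jH .
\]
\end{lemma}

\begin{proof}
The map $\Q_X\to IC$ is injective on stalks in degree $0$. So its cone has only even cohomology sheaves, and they are constant along cells. By induction on the number of cells, the cone has no odd cohomology on $Z$. This gives injectivity.

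Under the second hypothesis, $\omega^j$ restricts to zero on $Z$. An element of $H\cap\omega^jM$ therefore vanishes in $H^*(Z,IC|_Z)$. Hence it vanishes in $H^*(Z)$, and so lies in $\omega^jH$.
\end{proof}

Say that an operator $\eta$ of degree one on a graded space $N$ is \emph{Lefschetz of degree $D$} if $\eta^{D-2k}:N^k\to N^{D-k}$ is bijective for all $k\le D/2$. In that case every $\eta$-stable graded subspace of $N$ has a $D$-top-heavy Hilbert series.

Let $\eta$ be an ample class on $X$. Let $\omega$ be the pullback of an ample class along a morphism from $X$ to a projective variety. The \emph{weight filtration} of $\omega$ is the increasing filtration $\W$ of $M$ characterized by two properties: $\omega\W_a\subseteq\W_{a-2}$, and $\omega^a:\Gr_a\to\Gr_{-a}$ is bijective for $a\ge0$, where $\Gr_a=\W_a/\W_{a-1}$. It consists of graded subspaces, and $\eta$ preserves it.

\begin{theorem}[Relative hard Lefschetz \cite{BBD}; see also \cite{dCM,AHL}]\label{thm:RHL}
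The operator $\eta$ is Lefschetz of degree $\ell-a$ on $\Gr_a$.
\end{theorem}

To obtain this form of the theorem, use the decomposition theorem and apply hard Lefschetz for $\omega$ to each perverse summand. This identifies $\W$, up to a shift in each degree, with the perverse filtration.

For $j\ge0$, let $M_j\subseteq\Gr_j$ be the kernel of $\omega^{j+1}$. Then
\begin{equation}\label{eq:primitive}
\Gr=\bigoplus_{j\ge0}E_j,\qquad E_j=\bigoplus_{i=0}^j\omega^iM_j\cong\Q[\omega]/(\omega^{j+1})\otimes M_j ,
\end{equation}
and all of these summands are $\eta$-stable. So $\eta$ is Lefschetz of degree $\ell-j$ on $M_j$. Taking tensor products of $\mathfrak{sl}_2$-modules, we see that $\omega+\eta$ is Lefschetz of degree $\ell$ on each $E_j$. A Jordan basis for $\omega$ also gives a natural isomorphism
\begin{equation}\label{eq:socle}
(\omega^jM\cap\ker\omega)/(\omega^{j+1}M\cap\ker\omega)\cong\omega^jM_j .
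\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove Theorem~\ref{thm:parabolic}, which supplies an induction step. We then prove a finer statement in type $A$ and apply it to the permutations that the induction cannot reach.

\subsection{Proof of Theorem~\ref{thm:parabolic}}

Put $d=\ell(w^J)$. We may assume that $d\ge1$. Let $\pi:X\to Y$ be the projection onto the Schubert variety of $w^J$ in $G/P_J$, and let $\omega$ be the pullback of an ample class on $Y$. Since $\dim Y=d$, we have $\omega^{d+1}=0$.

\begin{lemma}\label{lem:top}
The space $\omega^dH$ has Hilbert series $q^dL_{w_J}$, and $H\cap\omega^dM=\omega^dH$.
\end{lemma}

\begin{proof}
Let $Y^\circ$ be the open cell of $Y$, and let $Z=X\setminus\pi^{-1}(Y^\circ)$. The cells of $X$ outside $Z$ are indexed by the elements $w^Jz$ with $z\le w_J$, and $\pi^{-1}(Y^\circ)\cong Y^\circ\times X_{w_J}$. So the kernel of $H\to H^*(Z)$ is
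\[
H^*_c(\pi^{-1}(Y^\circ))=H_c^{\mathrm{top}}(Y^\circ)\otimes H^*(X_{w_J}),
\]
which has Hilbert series $q^dL_{w_J}$.

The class $\omega^d$ is pulled back from a generator of $H^{\mathrm{top}}(Y)=H_c^{\mathrm{top}}(Y^\circ)$. Multiplication by $\omega^d$ is therefore restriction to a fibre over $Y^\circ$, followed by the identification above. This restriction is surjective. Indeed, the fibre is a translate of $X_{w_J}$, so its homology injects into that of $G/B$. Thus $\omega^dH$ is the whole kernel, and Lemma~\ref{lem:pure} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Let $A_a=(H\cap\W_a)/(H\cap\W_{a-1})$ and $A=\bigoplus_aA_a\subseteq\Gr$. The space $A$ is stable under $\omega$ and $\eta$, and it has Hilbert series $L_w$.

As $\omega^{d+1}=0$, we have $\W_d=M$, $\W_{-d}=\omega^dM$ and $\W_{-d-1}=0$, and also $\Gr_d=M_d$. Lemma~\ref{lem:top} gives
\[
A_{-d}=H\cap\omega^dM=\omega^dH=\omega^dA_d .
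\]
Since $\omega^d$ is injective on $\Gr_d$, the Hilbert series of $A_d$ is $L_{w_J}$. Put
\[
A'=\bigoplus_{i=0}^d\omega^iA_d\subseteq E_d,\qquad A''=A\cap\bigoplus_{j<d}E_j .
\]

We claim that $A=A'\oplus A''$. If $a\not\equiv d\pmod 2$, then $A_a\subseteq A''$. Now let $x\in A_{d-2i}$ with $0\le i\le d$. Then $\omega^{d-i}x$ lies in $A_{-d}$, so it equals $\omega^dy$ for some $y\in A_d$. The element $x-\omega^iy$ of $A$ is killed by $\omega^{d-i}$, and this operator is injective on $\omega^iM_d$. So $x-\omega^iy$ has no component in $E_d$, and it lies in $A''$. This proves the claim.

The Hilbert series of $A''$ is therefore $L_w-[d+1]L_{w_J}$. It is $\ell$-top-heavy because $A''$ is stable under $\omega+\eta$.
\end{proof}

For $W=\S_n$ and $J=\{s_2,\ldots,s_{n-1}\}$, the element $w_J$ is obtained by deleting the entry $x=w(1)$, and $\ell(w^J)=d(x)$. By symmetry we obtain the following.

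\begin{cor}\label{cor:delete}
If $x$ is an extreme entry of $w\in\S_n$, then $L_w-[d(x)+1]L_{w\setminus x}$ is $\ell$-top-heavy.
\end{cor}

This already gives the part of Theorem~\ref{thm:main} that concerns non-complementary ranks.

\begin{prop}\label{prop:increase}
For every $w\in\S_n$ we have $g_k(w)>0$ for $0\le k\le\ell/2$.
\end{prop}

\begin{proof}
Some extreme entry $x$ has $2d(x)\le\ell+1$. If $w(1)=1$, take $x=1$. Otherwise the entries $w(1)$ and $1$ share exactly one inversion, so $d(w(1))+d(1)\le\ell+1$, and one of them will do. The result follows by induction on $n$ from Corollary~\ref{cor:delete} and Lemma~\ref{lem:multiply}(b).
\end{proof}

\subsection{Decomposition by the first entry}

Let $w\in\S_n$. For $z\in\S_{n-1}$ and $0\le j<n$, let $z^{(j)}\in\S_n$ be the permutation with first entry $j+1$ whose other entries form the pattern $z$. It has length $j+\ell(z)$. Put
\[
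\Phi_j=\{z\in\S_{n-1}: z^{(j)}\le w\},\qquad \Phi_n=\emptyset .
\]
Since $z^{(j)}<z^{(j+1)}$, we have $\Phi_j\supseteq\Phi_{j+1}$. Let $I_j=\sum_{z\in\Phi_j\setminus\Phi_{j+1}}q^{\ell(z)}$. Then
\[
L_w=\sum_{j=0}^{n-1}[j+1]\,I_j .
\]

\begin{prop}\label{prop:columns}
Each $I_j$ is $(\ell-j)$-top-heavy. Consequently $a_k(w)\ge a_k^\ell([j+1]I_j)$ for all $j$ and all $k<\ell/2$.
\end{prop}

\begin{proof}
Let $\pi:G/B\to\mathbb P^{n-1}$ send a flag to its line, and let $\omega$ be the pullback of the hyperplane class. The cells indexed by $y$ with $y(1)\le j$ make up $\pi^{-1}(\mathbb P^{j-1})$. By the Leray--Hirsch theorem, the kernel of restriction to this subvariety is $\omega^jH^*(G/B)$. This kernel is also the span of the Schubert classes $\sigma_y$ with $y(1)>j$. Restricting to $X$, we find that
\[
\omega^jH=\operatorname{span}\{\sigma_y: y\le w,\ y(1)>j\}=\ker\big(H\to H^*(X\cap\pi^{-1}(\mathbb P^{j-1}))\big).
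\]
By Lemma~\ref{lem:pure}, we have $H\cap\omega^jM=\omega^jH$ for every $j$.

Let $K_j=\omega^jH\cap\ker\omega$. By what we just proved, $K_j/K_{j+1}$ embeds in the quotient \eqref{eq:socle}. So it is isomorphic to an $\eta$-stable subspace of $M_j$, shifted up by $j$.

It remains to compute its Hilbert series. Write $\Phi_i(q)$ for the length generating function of $\Phi_i$. Then $\omega^jH$ has Hilbert series $\sum_{i\ge j}q^i\Phi_i(q)$. Since $K_j$ is the kernel of the surjection $\omega:\omega^jH\to\omega^{j+1}H$, it has Hilbert series
\[
\sum_{i\ge j}q^i\Phi_i(q)-\sum_{i>j}q^{i-1}\Phi_i(q)=\sum_{i\ge j}q^iI_i .
\]
Hence $K_j/K_{j+1}$ has Hilbert series $q^jI_j$, and $I_j$ is $(\ell-j)$-top-heavy. The last assertion follows from Lemma~\ref{lem:multiply}(a).
\end{proof}

\subsection{Three families of permutations}

Call a singular permutation $w$ \emph{strict} if $a_k(w)>0$ for $h(w)\le k<\ell/2$. Our goal is to show that every singular permutation is strict. We begin with the cases that will be left over by the induction. The first family contains the type $A$ family treated in \cite{BLZZ}.

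\begin{lemma}\label{lem:family1}
Suppose that $w\ne w_0$ has $w(1)=n$ and $w(n)=1$, and that $w(2)\cdots w(n-1)$ avoids $312$. Then $w$ is strict.
\end{lemma}

\begin{proof}
The permutation $v=w(2)\cdots w(n)\in\S_{n-1}$ also avoids $312$. Put $m_i=\max(v(1),\ldots,v(i))$. Then $v(i)$ is the largest value that is at most $m_i$ and does not occur earlier in $v$. Hence
\begin{equation}\label{eq:length}
\ell=n-1+\sum_{i=1}^{n-1}(m_i-i).
\end{equation}

Let $(i+1,s)$ be essential for $w$. Then $v(i)\le s\le m_i$, and $s+1$ lies to the right of $v(i)$. If $s<m_i$, the entries $m_i,v(i),s+1$ would form a $312$. So $s=m_i$. Proposition~\ref{prop:essential} now says that $y\le w$ if and only if, for each $i$, at most one of $y(1),\ldots,y(i+1)$ exceeds $m_i$.

Define $c$ by $v(c+1)=n-1$. Since $w\neq w_0$, we have $c\ge1$. Put $t=m_c$, so that $c<t\le n-2$. Let $b<c$ be the number of indices $i$ with $m_i<t$. By the criterion above:
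\begin{itemize}
\item $z\in\Phi_t$ if and only if $z(i)\le m_i$ for all $i\le c$;
\item $z\in\Phi_{t-1}$ if and only if $z(i)\le m_i$ for all $i\le b$, and at most one of $z(b+1),\ldots,z(c)$ is at least $t$.
\end{itemize}
Thus $z\in\Phi_{t-1}\setminus\Phi_t$ exactly when $z(i)\le m_i$ for $i\le b$, one of $z(b+1),\ldots,z(c)$ is greater than $t$, and the rest of these are less than $t$.

To count such $z$ by length, choose the entries from left to right, weighting each by $q$ to the number of smaller unused values. The first $b$ entries contribute $\prod_{i\le b}[m_i-i+1]$. Among the next $c-b$ entries, those less than $t$ contribute $\prod_{b<i<c}[t-i]$. The entry greater than $t$, when it follows $u$ of these, contributes $q^{t-b-u}[n-1-t]$; here $0\le u<c-b$. The remaining entries contribute $[n-1-c]!$. Putting $\delta=t-c$, we obtain $[t]I_{t-1}=q^{1+\delta}\Pi$, where
\[
\Pi=[t]\,[c-b]\,[n-1-t]\,[n-1-c]!\prod_{i\le b}[m_i-i+1]\prod_{b<i<c}[t-i].
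\]

By \eqref{eq:length},
\[
\deg\Pi=n-3+\sum_{i\ne c}(m_i-i)=\ell-2-\delta .
\]
The polynomial $[\delta]$ and all of the factors $[m]$ of $\Pi$ have degree at most $n-3$, while $\ell\ge2n-3$. So Lemma~\ref{lem:box} applies with $h=1$, and Proposition~\ref{prop:columns} completes the proof.
\end{proof}

The Poincar\'e polynomial in part (a) of the next lemma was computed in \cite{GG24}. For related computations, see \cite{Woo,BLZZ}.

\begin{lemma}\label{lem:family2}
The following permutations are strict:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w=n-1,\ n,\ n-2,\ldots,3,\ 1,\ 2$, for $n\ge4$;
\item $w=p+1,\ p-1,\ldots,2,\ n,\ 1,\ n-1,\ldots,p+2,\ p$, for $2\le p\le n-2$;
\item $w=43512$.
\end{enumerate}
Here the dots denote decreasing runs, which may be empty.
\end{lemma}

\begin{proof}
(a) We have $h(w)=n-3$ and $\ell=\binom n2-2$. By Proposition~\ref{prop:essential}, $y\le w$ if and only if $y(1)\ne n$ and $y(n)\ne1$. So $\Phi_0\setminus\Phi_1$ consists of the $z$ ending in $1$, and $I_0=q^{n-2}[n-2]!$. Apply Lemma~\ref{lem:box} with $h=n-3$, $\delta=1$ and $\Pi=[n-2]!$. Its hypotheses hold because
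\[
\ell-2h=\binom{n-2}2+1\ge2(n-3).
\]
Proposition~\ref{prop:columns} then shows that $w$ is strict.

(b) Let $R_\bullet$ be the reference flag. The essential pairs of $w$ are among the four pairs $(p\pm1,p\pm1)$. So a flag $V_\bullet$ lies in $X_w$ if and only if
\begin{gather*}
V_{p-1}\subseteq R_{p+1},\qquad R_{p-1}\subseteq V_{p+1},\\
\dim(V_{p-1}+R_{p-1})\le p\le\dim(V_{p+1}\cap R_{p+1}).
\end{gather*}
Equivalently, there is a $p$-dimensional space $U$ with
\[
V_{p-1}+R_{p-1}\subseteq U\subseteq V_{p+1}\cap R_{p+1}.
\]
This $U$ is unique unless $V_{p-1}=R_{p-1}$ and $V_{p+1}=R_{p+1}$, in which case it ranges over a projective line. Counting pairs $(U,V_\bullet)$ over a field with $q$ elements gives
\[
L_w=\big([2][p][n-p]-q\big)\,\Pi,\qquad\Pi=[2]\,[p-1]!\,[n-p-1]!.
\]

It follows that $\ell=n-1+\deg\Pi\ge2n-4$, and that $L_w-q^{n-2}\Pi$ is palindromic of degree $\ell$. Hence $a_k(w)=a_k^\ell(q^{n-2}\Pi)$. Lemma~\ref{lem:box} applies with $h=1$ and $\delta=n-3$, since all factors have degree at most $n-3$.

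(c) We have $y\le w$ if and only if $y(1),y(2)\neq5$ and $y(5)\ne1$. So $L_w=[2][3]^2[4]-q^4[2]^2[3]$. Its coefficients are $1,4,9,14,15,11,5,1$, and $a_1,a_2,a_3$ are $1,2,1$.
\end{proof}

\subsection{Reduction to the three families}

\begin{defin}
Let $w$ be singular, with $h=h(w)$. A \emph{witness} is a set of entries of $w$ of one of the following two kinds:
\begin{itemize}
\item an occurrence of $4231$;
\item an occurrence of $3412$ of content $h$, together with the $h-1$ entries counted in its content.
\end{itemize}
\end{defin}

By Theorem~\ref{thm:h}, a witness exists, and every occurrence of $3412$ has content at least $h$. Write $\inv(P)$ for the number of inversions within a witness $P$. For the first kind, $h=1$, $|P|=4$ and $\inv(P)=5$. For the second kind, $|P|=h+3$ and $\inv(P)\ge4h$. In both cases
\begin{equation}\label{eq:witness}
|P|=h+3\qquad\text{and}\qquad\ell\ge\inv(P)\ge2h+2 .
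\end{equation}
In every witness, the largest entry precedes the smallest.

\begin{prop}\label{prop:strict}
Every singular permutation is strict.
\end{prop}

\begin{proof}
Let $w\in\S_n$ be a counterexample with $n$ minimal, and put $h=h(w)$.

Suppose that an extreme entry $x$ lies outside some witness. By Theorem~\ref{thm:h}, $w\setminus x$ is singular with $h(w\setminus x)\le h$, and by minimality it is strict. If $2d(x)\le\ell-2h$, then Corollary~\ref{cor:delete} and Lemma~\ref{lem:multiply}(c) would show that $w$ is strict. Therefore
\begin{equation}\label{eq:heavy}
2d(x)\ge\ell-2h+1\quad\text{for every extreme $x$ lying outside some witness.}
\end{equation}
An entry with $d(x)=0$ lies in no witness, so $w(1)\ne1$ and $w(n)\ne n$.

\medskip\noindent\textbf{Step 1:} \emph{no witness misses two extreme entries.}
If a witness $P$ misses distinct extreme entries $x$ and $y$, then \eqref{eq:witness} gives
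\[
d(x)+d(y)\le\ell-\inv(P)+1\le\ell-2h-1.
\]
This contradicts \eqref{eq:heavy}.

\medskip\noindent\textbf{Step 2:} \emph{we cannot have both $w(1)=n$ and $w(n)=1$.}
Suppose that we do, and let $\sigma=w(2)\cdots w(n-1)$. By Lemma~\ref{lem:family1}, applied to $w$ and to $w^{-1}$, the word $\sigma$ contains both $312$ and $231$. It therefore has at least three inversions, and $\ell\ge2n$. An occurrence of $312$ in $\sigma$, followed by the entry $1$, is a $4231$ that misses $n$. So $h=1$, and $2d(n)=2n-2\le\ell-2$ contradicts \eqref{eq:heavy}.

\medskip\noindent\textbf{Step 3:} \emph{every witness contains all of the extreme entries.}
Suppose that a witness $P$ misses an extreme entry $x$. By symmetry we may take $x=w(1)$. By Step 1, $P$ contains the other extreme entries, and in particular it contains $1$ and $w(n)$.

We first reduce to the case $x<n$. If $x=n$, then $w(n)\ne1$ by Step 2. So the last and smallest entries of $P$ differ, and $P$ is of the second kind. The entry $n$, the first two entries of $P$, and the entry $1$ then form a $4231$ that misses $w(n)$. We use this witness instead and conjugate by $w_0$. The missing entry is now the first one, and it is less than $n$.

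So assume that $x<n$. Then $P$ contains both $n$ and $1$, in this order. Every entry of $w\setminus x$ outside $P$ lies after $n$ or before $1$, so it forms an inversion with one of them. Using \eqref{eq:heavy}, we get
\begin{equation}\label{eq:chain}
n-2\ \ge\ d(x)\ \ge\ \ell(w\setminus x)-2h+1\ \ge\ \inv(P)+(n-1-|P|)-2h+1 .
\end{equation}
Thus $\inv(P)-|P|\le2h-2$. This is false for a witness of the first kind. For the second kind it forces $h=1$ and equality throughout \eqref{eq:chain}. So $x=n-1$, and $P$ consists of entries $u,n,1,y$, in this order, with $y=w(n)<u$. Moreover, each further entry $b$ of $w\setminus x$ lies in exactly one inversion of $w\setminus x$, and this inversion is with $n$ or with $1$.

In particular $b$ does not lie between $n$ and $1$, and $b<y$. There are two possibilities.
\begin{itemize}
\item If $b$ lies before $n$, then it lies before $u$. So $x,b,u,1$ is a $4231$ that misses $n$ and $y$.
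\item If $b$ lies after $1$, then $u,n,b,y$ is a $3412$ that misses $x$ and $1$. It has content $1$, because all further entries are less than $y$.
\end{itemize}
Both contradict Step 1. So there is no further entry, and $w=43512$. This contradicts Lemma~\ref{lem:family2}(c).

\medskip\noindent\textbf{Step 4:} \emph{the shape of $w$.}
This part follows the argument of \cite{GG24}. A $4231$ containing all of the extreme entries would force $w(1)=n$ and $w(n)=1$. So Steps 2 and 3 show that $w$ avoids $4231$. It also follows that $x,n,1,y$ is a $3412$ of content $h$, where $x=w(1)$ and $y=w(n)$.

Call each other entry \emph{left}, \emph{central} or \emph{right} according as it lies before $n$, between $n$ and $1$, or after $1$. Call it \emph{low}, \emph{middle} or \emph{high} according as its value is less than $y$, between $y$ and $x$, or greater than $x$.

A left middle entry $b$ would give an occurrence $b,n,1,y$ of $3412$ with content at most $h$. This yields a witness missing $x$, contrary to Step 3. By symmetry, there are also no right middle, central low or central high entries. A left high entry $b$ would now give an occurrence $x,b,1,y$ of content $h$, and hence a witness missing $n$. By symmetry, there are no right low entries either.

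Three classes remain: the left low entries, the central middle entries and the right high entries. Since $w$ avoids $4231$, each class is decreasing. For the same reason, a central middle entry $b$ excludes the other two classes: a left low entry $a$ would give the occurrence $x,a,b,1$, and a right high entry $c$ would give $n,b,c,y$. So $w$ is one of the permutations in Lemma~\ref{lem:family2}(a) or (b). These are strict, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $j<\ell-i$. Then $i+1\le j\le\ell-(i+1)$, so Proposition~\ref{prop:increase} and Theorem~\ref{thm:BE} give $f_i^w<f^w_{i+1}\le f_j^w$. Now suppose that $j=\ell-i$. Equality holds for $i<h(w)$ by Theorems~\ref{thm:smooth} and \ref{thm:h}, and it fails for $i\ge h(w)$ by Proposition~\ref{prop:strict}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one-pair}]
Theorem~\ref{thm:smooth} shows that (\ref{E1}) implies the other two conditions. If $w$ is singular, then \eqref{eq:witness} gives $h(w)\le\min(n-3,m)$. So (\ref{E2}) and (\ref{E3}) both fail, by Theorem~\ref{thm:main}.
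\end{proof}

The permutations in Lemma~\ref{lem:family2}(a) show that $n-3$ cannot be lowered in (\ref{E3}).

\section{Discussion of other types}\label{sec:other}

Although Theorem~\ref{thm:parabolic} holds in general, Theorem~\ref{thm:main} does not.

\begin{itemize}
\item The longest element of type $B_2$ has rank sizes $1,2,2,2,1$, so Proposition~\ref{prop:increase} fails.
\item In type $A_3\times G_2$, the product of $3412$ with the longest element of $G_2$ has rank sizes $1,5,13,22,27,28,27,23,15,6,1$. Here $f_1<f_9$ but $f_4=f_6$.
\item Let the Dynkin diagram be a simply-laced star with centre $s$ and leaves $t_1,\ldots,t_5$. For $w=st_1\cdots t_5s$, the subword property gives $L_w=(1+q)^7-q-q^2$. So $f_1<f_6$ but $f_3=f_4$.
\item The theorem also fails for parabolic quotients of $\S_n$. The Grassmannian Schubert variety of the partition $(4,1)$ has Betti numbers $1,1,2,2,2,1$.
\end{itemize}

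On the other hand, our method does reach almost all elements of the other classical groups.

\begin{prop}
In types $B_n$ and $D_n$, the proportion of elements $w$ with $f^w_k<f^w_{\ell(w)-k}$ for all $1\le k<\ell(w)/2$ tends to $1$ as $n\to\infty$.
\end{prop}

\begin{proof}
Choose $w$ uniformly at random and view it as a signed permutation. Let $m=\lceil\sqrt n\rceil$, and let $W_i$ be the standard parabolic subgroup acting on the first $i$ positions. With probability tending to $1$, we have $\ell\ge n^{3/2}$ and some four consecutive entries among $w(1),\ldots,w(m)$ form a $4231$. In that case $w_K=4231$ for a standard parabolic subgroup $W_K\subseteq W_m$ of type $A_3$.

Apply Theorem~\ref{thm:parabolic} and Lemma~\ref{lem:multiply}(a) along the chain $W_K\subseteq W_m\subset W_{m+1}\subset\cdots\subset W_n$. This gives integers $d_i=O(n)$ with sum $\ell-5$ such that $L_w-L_{4231}\prod_i[d_i+1]$ is $\ell$-top-heavy. The polynomial $L_{4231}-q^2[2]^2$ is palindromic of degree $5$. So Lemma~\ref{lem:box}, with $h=\delta=1$ and $\Pi=[2]^2\prod_i[d_i+1]$, gives the result for large $n$.
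\end{proof}

\begin{quest}
Let $W$ be an irreducible finite Weyl group and let $w\in W$. Is $f^w_k<f^w_{\ell(w)-k}$ whenever $h(w)\le k<\ell(w)/2$?
\end{quest}

\end{document}
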